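\documentclass[11pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\bbA}{{\mathbb{A}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\calH}{{\mathcal{H}}}
\newcommand{\calK}{{\mathcal{K}}}
\newcommand{\calN}{{\mathcal{N}}}
\newcommand{\calO}{{\mathcal{O}}}
\newcommand{\calP}{{\mathcal{P}}}
\newcommand{\calR}{{\mathcal{R}}}
\newcommand{\calU}{{\mathcal{U}}}
\newcommand{\calW}{{\mathcal{W}}}
\newcommand{\LP}{{\mathrm{LP}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\bs}{{\mathbf{s}}}
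\renewcommand{\Im}{{\mathrm{Im}\,}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\sgn}{sgn}

\newenvironment{claimproof}[1][Proof of Claim]{\noindent \underline{#1.} }{\hfill$\diamondsuit$\medskip}

\begin{document}

\title[Interacting Particles in Limit-Periodic Potentials]{Cantor Spectrum for Interacting Particles in Limit-Periodic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finitely many quantum particles on $\Z$ that move in a limit-periodic external potential and interact through a decaying pair potential. For a generic external potential, the spectrum is a Cantor set of Hausdorff dimension zero. This holds simultaneously for all particle numbers, all nonzero coupling constants, and all pair potentials with a prescribed rate of decay, whatever their strength and sign. The main step is to show that any energy can be removed from the $N$-body spectrum by an arbitrarily small change of the one-body potential. As an application, the Heisenberg ferromagnet in a generic positive limit-periodic field has zero-dimensional excitation spectrum.
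\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Results}

\subsection{General Background}
We study the Hamiltonian $H_N = H_N(V,U)$ of $N$ particles on the integers. It is the operator in $\ell^2(\Z^N)$ given by
\begin{equation}\label{eq:HN}
[H_N\psi](x) = \sum_{|y-x|=1}\psi(y) + \Big(\sum_{i=1}^N V(x_i) + \sum_{i<j} U(x_i-x_j)\Big)\psi(x),
\end{equation}
where $|\cdot|$ is the $\ell^1$ norm. The external potential $V:\Z\to\R$ is bounded, and the pair potential $U:\Z\to\R$ is even and vanishes at infinity. We write $\Sigma_N = \Sigma_N(V,U)$ for the spectrum of $H_N$.

For one particle in an almost periodic potential, the spectrum is often a Cantor set. The first examples, due to Moser \cite{M81} and Avron--Simon \cite{AS81}, were limit-periodic. Avila \cite{A09} discovered that the spectrum of a generic limit-periodic operator even has zero Lebesgue measure. His construction was carried over to continuum Schr\"odinger operators by Damanik--Fillman--Lukic \cite{DFL17} and to Jacobi matrices by Damanik--Fillman--Wang \cite{DFW23}. It also applies to several particles that do not interact. In that case $\Sigma_N$ is the sum of $N$ copies of $\Sigma_1$, and Damanik--Fillman--Gorodetski \cite{DFG19} obtained Cantor spectrum for such separable operators by making the lower box counting dimension of the one-particle spectrum vanish; see also \cite{DFW23}. A survey of the subject is given in \cite{DF20}.

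Does Cantor spectrum survive when the particles interact? The interaction in \eqref{eq:HN} is invariant under simultaneous translation of all particles, so it is not a compact perturbation. It binds particles into clusters, which travel as a whole and contribute bands of their own. For instance, if $V=0$ and $U = u\delta_0$ with $u>0$, the bound pairs fill the interval $[u,\sqrt{u^2+16}]$. Thinness of $\Sigma_1$ gives no control over bands of this kind. In the physics literature, Barelli--Bellissard--Jacquod--Shepelyansky \cite{BBJS96} investigated how an interaction changes the spectrum of two particles in the Harper model. Numerical work of Flach--Ivanchenko--Khomeriki \cite{FIK12} indicates that extended pair states can appear even when all one-particle states are localized.

The rigorous results on such systems address different questions. Bourgain--Kachkovskiy \cite{BK19} proved localization for two interacting particles in a large quasi-periodic potential. For random potentials, multi-particle localization is due to Chulaevsky--Suhov \cite{CS09} and Aizenman--Warzel \cite{AW09}. Mastropietro \cite{Ma16} showed that gaps above the ground state of the Aubry--Andr\'e model at positive density persist under weak interactions. We know of no earlier example of an almost periodic $V$, a nonzero $U$, and an $N\geq2$ for which $\Sigma_N(V,U)$ has been shown to be nowhere dense. We prove that this is the generic situation in the limit-periodic class, with no smallness or largeness assumption on $V$ or $U$.

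\subsection{Setting and Main Results}
Fix a set of periods $\calP = \{p_1<p_2<\cdots\}\subseteq\N$ such that $p_k$ divides $p_{k+1}$ for every $k$. From now on, a potential is called \emph{periodic} if it has a period in $\calP$, and $\LP$ denotes the closure of the periodic potentials in $\ell^\infty(\Z,\R)$. The choice $p_k = k!$ gives the Banach space of all limit-periodic potentials, while other choices prescribe the underlying odometer.

Fix also a function $\beta:\Z\to(0,\infty)$ that vanishes at infinity, however slowly, and put
\[
\calU = \Big\{U:\Z\to\R \;:\; U \text{ is even and } \sup_n |U(n)|/\beta(n)<\infty\Big\}.
\]
Let $\Sigma_N^+$ and $\Sigma_N^-$ be the spectra of the restrictions of $H_N$ to symmetric and to antisymmetric functions, that is, to bosons and to fermions.

\begin{theorem}\label{t:main}
A generic $V\in\LP$ has the following property. For every $N\in\N$, every real $\lambda\neq0$, and every $U\in\calU$, the sets $\Sigma_N(\lambda V,U)$ and $\Sigma_N^\pm(\lambda V,U)$ are Cantor sets of Hausdorff dimension zero. In particular, $H_N(\lambda V,U)$ has no absolutely continuous spectrum.
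\end{theorem}

\begin{remark}
(a) \emph{Generic} means that the property holds on a dense $G_\delta$ set. This set does not depend on $N$, $\lambda$, or $U$. By a \emph{Cantor set} we mean a nonempty, compact, perfect, nowhere dense subset of $\R$.
\\[1mm]
(b) With $\beta(n) = 1/\log(2+|n|)$, the class $\calU$ contains all interactions of finite range and all interactions with power decay, including the Coulomb interaction.
\\[1mm]
(c) For identical particles with spin and spin-independent forces, the spectrum is a subset of $\Sigma_N$. Thus the $N$-electron spectrum of the Hubbard chain in the potential $\lambda V$ is zero-dimensional as well.
\\[1mm]
(d) The spectra are unchanged if $V$ is replaced by a uniform limit of its translates, so the conclusion holds on the entire hull of $V$.
\end{remark}

The main ingredient is the following result on opening gaps.

\begin{theorem}\label{t:gap}
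Let $N\in\N$, $U\in\calU$, $V\in\LP$, $E\in\R$, and $\varepsilon>0$. There is a periodic $V'$ with $\|V-V'\|_\infty<\varepsilon$ and $E\notin\Sigma_N(V',U)$.
\end{theorem}

Given Theorem~\ref{t:gap}, we use the scheme of Avila \cite{A09} in the form found in \cite{DFL17} and \cite[Lemma~2.3]{DFW23}. One selects finitely many periodic potentials whose gaps together cover all energies, and concatenates long pieces of them. Those papers then estimate the bands by means of $2\times2$ transfer matrices. These are not available here, and we instead cut the configuration space at barriers, in the spirit of Simon--Spencer \cite{SS89}. Sums of thin sets are handled as in \cite{DFG19, DFW23}.

Theorem~\ref{t:gap} requires a different idea. For one particle it is elementary, since the bands do not overlap. For $N\geq2$ they do, and many kinds of clusters may propagate at the same energy. A weak one-body potential has to stop all of them, although there is no evident reason for the relevant matrix elements to be nonzero. We therefore choose, near the given potential, a periodic potential with the least possible number of propagating modes. Then a weak impurity cannot reflect any mode, because otherwise a sparse periodic array of impurities would lower that number. The absence of reflection takes the form of an identity between four Fredholm determinants, which we derive by an averaging argument related to those of Herman \cite{H83} and Avila--Bochi \cite{AB02}. This identity is analytic in the strength of the impurity. We continue it through the lower half-plane until the impurity becomes an impenetrable wall, and there it can hold only if there are no modes at all.

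Since Theorem~\ref{t:main} covers all particle numbers at once, it applies to spin chains. For $0<J\leq1$ and $h\in\R$, consider the ferromagnetic spin-$\frac12$ XXZ Hamiltonian
\begin{equation}\label{eq:xxz}
H_{\rm XXZ} = \sum_{n\in\Z}\Big[\tfrac14 - S^z_nS^z_{n+1} - J\big(S^x_nS^x_{n+1}+S^y_nS^y_{n+1}\big)\Big] + \sum_{n\in\Z}\big(h+V(n)\big)\big(\tfrac12-S^z_n\big).
\end{equation}
It acts in the Hilbert space spanned by the configurations with finitely many down spins. The case $J=1$ is the isotropic Heisenberg ferromagnet.

\begin{coro}\label{c:xxz}
For generic $V\in\LP$, every $J\in(0,1]$, and every $h>-\inf V$, the spectrum of $H_{\rm XXZ}$ has Hausdorff dimension zero, and its only isolated point is the ground state energy $0$.
\end{coro}

Theorem~\ref{t:main} does not say whether the spectral measures have atoms. For one particle, Gordon's lemma excludes eigenvalues generically \cite{A09, DG11}, but we have no substitute for it in the interacting case. This question remains open, as does the analogue of Theorem~\ref{t:main} for quasi-periodic potentials.

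\subsection{Organization of the Paper}
Section~\ref{sec:periodic} contains the two constructions with periodic potentials. The first opens a gap at an energy away from thresholds, and the second makes the spectrum away from thresholds exponentially thin. In Section~\ref{sec:cantor} they are combined by induction on the number of particles. Appendix~\ref{sec:app} proves the versions of some standard $N$-body estimates that we use.

\section{Spectral Estimates for Periodic $N$-Body Operators}\label{sec:periodic}

We begin with some notation. For $x\in\Z^N$, let $\diam x = \max_{i,j}|x_i-x_j|$. The set of \emph{thresholds}
\[
T_N = \bigcup_{k=1}^{N-1}(\Sigma_k+\Sigma_{N-k})
\]
consists of the energies at which the system can break into two parts. In particular, $T_1=\emptyset$. For $\delta>0$ we put
\[
\Gamma_N^\delta = \{E\in\Sigma_N : \dist(E,T_N)\geq\delta\}.
\]

Let $\calN_0$ be multiplication by $\#\{i : x_i=0\}$, so that $H_N(V+w\delta_0,U) = H_N(V,U)+w\calN_0$. A wall at the origin is described by the compression $H_N^\circ$ of $H_N$ to $\ell^2(X)$, where $X = (\Z\setminus\{0\})^N$. We denote its spectrum by $\Sigma_N^\circ$ and define its thresholds by
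\[
T_N^\circ = \bigcup_{k=1}^{N-1}(\Sigma^\circ_k+\Sigma_{N-k}).
\]
The sets $\Sigma_N$, $\Sigma_N^\pm$, $T_N$, and $T_N^\circ$ are compact. When $V$ is replaced by $V'$, each of them moves by at most $N\|V-V'\|_\infty$ in the Hausdorff metric. Adding a constant $t$ to $V$ translates each of them by $Nt$.

Finally, an operator $K$ is \emph{$\gamma$-coercive on} a set $\Omega$ if $\|K\psi\|\geq\gamma\|\psi\|$ for all $\psi$ supported in $\Omega$.

\subsection{Opening a Gap}

\begin{lemma}\label{l:gap}
Let $N\in\N$ and $U\in\calU$, let $V_0$ be periodic, and suppose that the real number $E_0$ does not belong to $T_N(V_0,U)\cup T_N^\circ(V_0,U)$. For every $\varepsilon>0$ there is a periodic $V'$ with $\|V'-V_0\|_\infty<\varepsilon$ and $E_0\notin\Sigma_N(V',U)$.
\end{lemma}

\begin{proof}
We drop $N$ and $U$ from the notation for the operators.

\medskip
\noindent\emph{Step 1. Reduction to a chain.}
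By Lemmas~\ref{l:local} and~\ref{l:hvz}(a), there are $R\geq1$ and $\gamma>0$ such that, with
\[
Y = \{x\in\Z^N : \diam x<R\},
\]
the operator $H(V_0)-E_0$ is $2\gamma$-coercive on $\Z^N\setminus Y$, and $H^\circ(V_0)-E_0$ is $2\gamma$-coercive on $X\setminus Y$. We may assume $\varepsilon<\gamma$. Call $(V,p,E)$ \emph{admissible} if $V$ is real and has period $p\in\calP$, $E$ is real, and
\[
N\|V-V_0\|_\infty+|E-E_0|<\varepsilon.
\]
For admissible triples, both coercivity bounds hold with constant $\gamma$.

Let $P$ be the projection onto $\ell^2(Y)$. By Lemma~\ref{l:res}(a), the operator
\[
\calR(V,E') = (H(V)-E'-iP)^{-1}
\]
exists for $E'$ in a complex disc around $E$, and
\begin{equation}\label{eq:CT}
\|\calR(V,E')\|\leq C,\qquad |\calR(V,E')(x,y)|\leq Ce^{-c|x-y|}.
\end{equation}
The radius of the disc and the constants are the same for all admissible triples. Note that the matrix of $\calR$ is symmetric. On $\ell^2(Y)$ we define
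\[
A(V,E') = P+iP\calR(V,E')P.
\]
Since $H-E' = (1+iP\calR)\calR^{-1}$, the operator $H-E'$ is invertible if and only if $A$ is. In that case the resolvent identity gives $A^{-1} = P-iP(H-E')^{-1}P$. In particular,
\begin{equation}\label{eq:Ainv}
\|A(V,E')^{-1}\|\leq 1+|\Im E'|^{-1}\qquad\text{if } \Im E'\neq0.
\end{equation}

Divide $Y$ into the cells $\{x\in Y : jp\leq x_1<(j+1)p\}$, $j\in\Z$. They are translates of one finite set, so $\ell^2(Y)$ is identified with $\ell^2(\Z,\C^m)$ for some $m$. Translation by $(p,\ldots,p)$ becomes the shift $[Su]_j = u_{j-1}$. As $A$ commutes with $S$, its block matrix has the form $A(j-l)$. By \eqref{eq:CT}, the symbol
\[
\widehat A(\zeta,E') = \sum_{j\in\Z}A(j)\zeta^{-j}
\]
is holomorphic for $e^{-c}<|\zeta|<e^c$ and $E'$ near $E$.

Let $\nu(V,p,E)$ be the number of zeros of $\det\widehat A(\cdot,E)$ on the unit circle, counted with multiplicity. We set $\nu(V,p,E)=\infty$ if the determinant vanishes identically. By \eqref{eq:Ainv}, the function $\det\widehat A(1,\cdot)$ has no non-real zeros, so for given $V$ and $p$ the value $\infty$ occurs only for isolated $E$. Thus the minimum $\nu$ of $\nu(V,p,E)$ over all admissible triples is finite. Fix a triple $(V,p,E)$ at which it is attained.

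If $\nu=0$, then $A(V,E)$ is invertible, so $E\notin\Sigma_N(V)$, and $V' = V-(E-E_0)/N$ has the required properties. We assume from now on that $\nu>0$ and derive a contradiction.

\medskip
\noindent\emph{Step 2. The propagating modes.}
Choose $a\in(0,c/12)$ so small that all zeros of $\det\widehat A(\cdot,E)$ in the annulus $\bbA = \{e^{-a}\leq|\zeta|\leq e^a\}$ lie on the unit circle. By Rouch\'e's theorem, for $E'$ near $E$ the function $\det\widehat A(\cdot,E')$ has exactly $\nu$ zeros in $\bbA$, and they stay away from $\partial\bbA$. If $E'$ is real, all of them lie on the unit circle, since $\nu$ is minimal. We are therefore free to replace $E$ by any nearby real number.

\begin{claim}\label{cl:modes}
After such a replacement, the following holds for $E'$ in a disc $\bbD$ centered at $E$. The distinct zeros of $\det\widehat A(\cdot,E')$ in $\bbA$ are
\[
\zeta_\alpha(E') = e^{i\theta_\alpha(E')},\qquad \alpha=1,\ldots,\mu,
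\]
and their multiplicities $r_\alpha$ do not depend on $E'$. Each $\theta_\alpha$ is holomorphic, is real on the real axis, and has nonvanishing derivative. The poles of $\widehat A(\cdot,E')^{-1}$ at these points are simple, with residues holomorphic in $E'$.
\end{claim}

\begin{claimproof}
The $\nu$ zeros are the roots of a monic polynomial whose coefficients are holomorphic in $E'$. Outside a discrete set of $E'$, the distinct roots of such a polynomial are locally holomorphic and have constant multiplicities. We move $E$ off this discrete set. The function $\theta_\alpha$ is real for real $E'$, and by \eqref{eq:Ainv} it is non-real for non-real $E'$. So it is not constant, and we may move $E$ again to achieve $\theta_\alpha'(E)\neq0$ for all $\alpha$.

Near $(\zeta_\alpha(E),E)$, Cramer's rule gives
\[
\widehat A(\zeta,E')^{-1} = (\zeta-\zeta_\alpha(E'))^{-k}M(\zeta,E')
\]
for some $k\geq1$ and some holomorphic $M$ with $M(\zeta_\alpha(E'),E')\not\equiv0$. Choose a real $E_1$ with $M(\zeta_\alpha(E_1),E_1)\neq0$, and evaluate at $\zeta=\zeta_\alpha(E_1)$ and $E'=E_1+i\eta$. As $\eta\downarrow0$, the norm grows at least like $\eta^{-k}$. Since $|\zeta|=1$, it is at most $1+\eta^{-1}$ by \eqref{eq:Ainv}. Hence $k=1$.
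\end{claimproof}

Let $\bs\in\{\pm1\}^\mu$ be the vector with entries $s_\alpha=\sgn\theta'_\alpha(E)$, and let $\one=(1,\ldots,1)$. After shrinking $\bbD$, we have $\sgn\Im\theta_\alpha(E') = s_\alpha\sgn\Im E'$ on $\bbD$. Write the residue of $\widehat A^{-1}$ at $\zeta_\alpha$ as $2\zeta_\alpha K_\alpha$. For $j\in\Z$, the function
\begin{equation}\label{eq:Phi}
\Phi_j(\zeta,E') = \zeta^j\widehat A(\zeta,E')^{-1}-\sum_{\alpha}\frac{\zeta+\zeta_\alpha}{\zeta-\zeta_\alpha}\,\zeta_\alpha^jK_\alpha
\end{equation}
is holomorphic on $\bbA\times\bbD$, and the maximum principle gives $\|\Phi_j\|\leq Ce^{a|j|}$ there. For $\kappa\in\C^\mu$ we define
\begin{equation}\label{eq:Gkappa}
G_\kappa(j) = \int_0^{2\pi}\Phi_j(e^{i\varphi},E')\,\frac{d\varphi}{2\pi}+\sum_\alpha\kappa_\alpha\zeta_\alpha^jK_\alpha .
\end{equation}

These kernels include the Green functions of $A$ in weighted spaces. For $r\in[e^{-a},e^a]$, let $\ell^2_r$ be the space of sequences with $\sum_j r^{-2j}|u_j|^2<\infty$. If no $\zeta_\alpha$ has modulus $r$, then $A$ is invertible on $\ell^2_r$, and its inverse is convolution with the mean of $\zeta^j\widehat A(\zeta,E')^{-1}$ over the circle $|\zeta|=r$. The mean of $(\zeta+\zeta_\alpha)/(\zeta-\zeta_\alpha)$ over this circle is $1$ if $|\zeta_\alpha|<r$ and $-1$ if $|\zeta_\alpha|>r$. Consequently,
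\begin{equation}\label{eq:four}
\begin{aligned}
A(V,E')^{-1} &= G_{\pm\bs} &&\text{on }\ell^2,\text{ if } \pm\Im E'>0,\\
A(V,E')^{-1} &= G_{\pm\one} &&\text{on }\ell^2_r,\text{ if } r=e^{\pm a}.
\end{aligned}
\end{equation}

\medskip
\noindent\emph{Step 3. An impurity and a wall.}
Suppose that a block matrix $B$ and a convolution kernel $G$ satisfy
\begin{equation}\label{eq:BG}
\|B(j,l)\|\leq Ce^{-3a(|j|+|l|)},\qquad \|G(j)\|\leq Ce^{a|j|}.
\end{equation}
Let $\Lambda$ be multiplication by $e^{2a|j|}$. The entries of $\Lambda BG\Lambda^{-1}$ are $O(e^{-a(|j|+|l|)})$, so this operator is trace class, and we put
\[
\Det(B,G) = \det(1+\Lambda BG\Lambda^{-1}).
\]
(See \cite[Chapter~3]{S05} for the basic properties of Fredholm determinants.) As long as \eqref{eq:BG} holds uniformly, dominated convergence shows that $\Det(B,G)$ is continuous under entrywise convergence, and that it is holomorphic in a parameter whenever the entries are. It is the limit of the determinants of the finite sections of $1+BG$, and these are not affected by weights. So if $G=A^{-1}$ on $\ell^2_r$, then $\Det(B,G)$ is the Fredholm determinant of $(A+B)A^{-1}$ on that space, and
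\begin{equation}\label{eq:detinv}
\Det(B,G)\neq0\quad\Longleftrightarrow\quad A+B\text{ is invertible on }\ell^2_r.
\end{equation}

Write $\calR=\calR(V,E')$. Whenever $\calR_w = (H(V)+w\calN_0-E'-iP)^{-1}$ exists, let
\[
B_w = iP(\calR_w-\calR)P = -iP\calR_w\,w\calN_0\,\calR P.
\]
A point $y\in Y$ has distance at least $|y_1|-R$ from the support $X^c$ of $\calN_0$. Hence \eqref{eq:CT} yields
\begin{equation}\label{eq:tail}
\|\chi_{X^c}\calR\delta_y\|\leq Ce^{-c|y_1|/2},\qquad y\in Y.
\end{equation}
Since $\calR_w\,w\calN_0 = 1-\calR_w\calR^{-1}$, it follows that $|B_w(x,y)|\leq C(1+\|\calR_w\|)e^{-c|y_1|/2}$. The matrix $B_w$ is symmetric, so the same bound holds with $x_1$ in place of $y_1$. Taking the geometric mean, we find that $B_w$ satisfies \eqref{eq:BG} with constant $C(1+\|\calR_w\|)$.

By Lemma~\ref{l:res}(c), $\calR_{-it}$ converges in norm to $\calR^\circ\oplus0$ as $t\to\infty$, where $\calR^\circ = (H^\circ(V)-E'-iP)^{-1}$. Thus $B_{-it}$ converges to
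\[
B_\infty = A^\circ-A,\qquad\text{where } A^\circ = P+iP(\calR^\circ\oplus0)P,
\]
and \eqref{eq:BG} holds uniformly for large $t$. For finite or infinite $w$ we define
\[
D_w(\kappa) = \Det(B_w,G_\kappa).
\]
This is an entire function of $\kappa$, which also depends on $E'$.

\begin{claim}\label{cl:wall}
After one more replacement of $E$ by a nearby real number, we have at $E'=E$
\[
D_\infty(\bs)D_\infty(-\bs)\neq0\qquad\text{and}\qquad D_\infty(\one)D_\infty(-\one)=0.
\]
\end{claim}

\begin{claimproof}
For non-real $E'$, the operator $H^\circ-E'$ is invertible. As in Step~1, $A^\circ$ is then invertible on $\ell^2$. By \eqref{eq:four} and \eqref{eq:detinv}, $D_\infty(\pm\bs)\neq0$ when $\pm\Im E'>0$. Both functions are holomorphic in $E'\in\bbD$, so their zeros are isolated, and we choose $E$ to avoid them.

Suppose that $D_\infty(\one)$ and $D_\infty(-\one)$ are both nonzero. Then $A^\circ$ is invertible on $\ell^2_r$ for $r=e^{\pm a}$. Let $\Pi$ be the projection onto the configurations in $Y$ with all coordinates positive. No particle can cross the wall, so $\Pi$ commutes with $A^\circ$, and $\Pi A^\circ\Pi+1-\Pi$ is invertible on $\ell^2_r$. The projection $\Pi_0$ onto the cells $j\geq0$ differs from $\Pi$ by an operator of finite rank, and $B_\infty$ is compact on $\ell^2_r$. Therefore $\Pi_0A\Pi_0+1-\Pi_0$ is a Fredholm operator of index zero on $\ell^2_r$.

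After the weight is removed, $\Pi_0A\Pi_0$ is the block Toeplitz operator with symbol $\widehat A(r\,\cdot,E)$. By the Gohberg--Krein theorem \cite[Chapter~6]{BS99}, the index of a block Toeplitz operator with continuous invertible symbol equals, up to sign, the winding number of the determinant of the symbol. So $\det\widehat A(\cdot,E)$ has winding number zero along both boundary circles of $\bbA$. The argument principle gives $\nu=0$, contrary to our assumption.
\end{claimproof}

From here on $E$ is fixed, and $D_w$ is taken at $E'=E$. Choose $w_0>0$ so small that $\calR_w$ exists for $|w|<w_0$ and that $N(\|V-V_0\|_\infty+w_0)+|E-E_0|<\varepsilon$. By Lemma~\ref{l:res}(b), $D_w(\kappa)$ is holomorphic in $w$ on the connected open set
\[
\calW = \{|w|<w_0\}\cup\{\Im w<0\}.
\]
Moreover, $D_0\equiv1$, and $D_{-it}(\kappa)\to D_\infty(\kappa)$ as $t\to\infty$.

\medskip
\noindent\emph{Step 4. A sparse array of impurities.}
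We now use the minimality of $\nu$ for potentials of long period.

\begin{claim}\label{cl:identity}
For all real $w$ close to $0$,
\begin{equation}\label{eq:identity}
D_w(\bs)D_w(-\bs) = D_w(\one)D_w(-\one).
\end{equation}
\end{claim}

\begin{claimproof}
Take $w\in(-w_0,w_0)$ so small that $D=D_w$ does not vanish at $\pm\bs$ or $\pm\one$. Let $L\to\infty$ along a sequence such that $Lp\in\calP$ and such that each $\zeta_\alpha(E)^L$ converges to some $\omega_\alpha$ on the unit circle. For $\tau\in\C$, put
\[
V_L = V+w\sum_{k\in\Z}\delta_{kLp},\qquad E_L = E+\frac\tau L,\qquad y_{\alpha,L} = \zeta_\alpha(E_L)^L.
\]
Then, locally uniformly in $\tau$,
\[
y_{\alpha,L}\to y_\alpha(\tau) := \omega_\alpha e^{i\theta_\alpha'(E)\tau}.
\]
In what follows $(z,\tau)$ ranges over a compact subset of $(\C\setminus\{0\})\times\C$, and $L$ is so large that $E_L\in\bbD$ and all $L$-th roots of $z$ lie in $\bbA$.

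Let $\calH_{L,z}$ be the $mL$-dimensional space of sequences with $u_{j+L}=zu_j$. Denote by $d_L(z,\tau)$ and $d_L^0(z,\tau)$ the determinants of $A(V_L,E_L)$ and $A(V,E_L)$ on $\calH_{L,z}$. Thus $d_L$ is the determinant of the symbol of $A(V_L,E_L)$ for the period $Lp$. The sequences $(\zeta^jv)_j$ with $\zeta^L=z$ and $v\in\C^m$ span $\calH_{L,z}$, so
\[
d_L^0(z,\tau) = \prod_{\zeta^L=z}\det\widehat A(\zeta,E_L).
\]
As a function of $z$, this has the same zeros as $\prod_\alpha(z-y_{\alpha,L})^{r_\alpha}$, with the same multiplicities.

We first compute the limit of $d_L/d_L^0$. The resolvent identity gives
\[
A(V_L,E_L)-A(V,E_L) = \sum_{k\in\Z}S^{kL}B^{(L)}S^{-kL},\qquad B^{(L)} = -iwP\calR(V_L,E_L)\,\calN_0\,\calR(V,E_L)P.
\]
Since $(V_L,Lp,E)$ is admissible, \eqref{eq:tail} holds for both resolvents, so $B^{(L)}$ satisfies \eqref{eq:BG} uniformly in $L$. Also $\calR(V_L,E_L)\to\calR_w$ strongly, and hence $B^{(L)}\to B_w$ entrywise. On $\calH_{L,z}$, the sum above acts as $\sum_kz^kS^{kL}B^{(L)}$. The map $\sum_kz^kS^{kL}$ takes rapidly decaying sequences into $\calH_{L,z}$ and has the kernel $L^{-1}\sum_{\zeta^L=z}\zeta^{j-l}$. Using $\det(1+M_1M_2)=\det(1+M_2M_1)$, we obtain, when $d^0_L\neq0$,
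\[
\frac{d_L}{d_L^0} = \Det(B^{(L)},G^{(L)}),\qquad G^{(L)}(j) = \frac1L\sum_{\zeta^L=z}\zeta^j\widehat A(\zeta,E_L)^{-1}.
\]
Expansion in a geometric series shows that
\[
\frac1L\sum_{\zeta^L=z}\frac{\zeta+\xi}{\zeta-\xi} = \frac{z+\xi^L}{z-\xi^L}.
\]
Together with \eqref{eq:Phi} at $E'=E_L$, this gives
\[
G^{(L)}(j) = \frac1L\sum_{\zeta^L=z}\Phi_j(\zeta,E_L)+\sum_\alpha\frac{z+y_{\alpha,L}}{z-y_{\alpha,L}}\,\zeta_\alpha^jK_\alpha.
\]
The first term is bounded by $Ce^{a|j|}$, and as a Riemann sum it converges to the integral in \eqref{eq:Gkappa}. We conclude that
\begin{equation}\label{eq:limit}
\frac{d_L(z,\tau)}{d_L^0(z,\tau)}\to g(z,\tau) := D(\kappa(z,\tau)),\qquad \kappa_\alpha(z,\tau) = \frac{z+y_\alpha(\tau)}{z-y_\alpha(\tau)},
\end{equation}
locally uniformly on the set where $z\neq0$ and $z\neq y_\alpha(\tau)$ for all $\alpha$. The four numbers in \eqref{eq:identity} are limiting values of $g$:
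\begin{equation}\label{eq:corners}
g(\infty,\tau) = D(\one),\qquad g(0,\tau) = D(-\one),\qquad \lim_{\Im\tau\to\pm\infty}g(z,\tau) = D(\pm\bs).
\end{equation}
The last limit is uniform in the real part of $\tau$ and in $|z|=1$.

Next we locate the zeros of $g$. For fixed $\tau$, the function
\[
F_L(z) = \frac{d_L(z,\tau)}{d_L^0(z,\tau)}\prod_\alpha(z-y_{\alpha,L})^{r_\alpha}
\]
is holomorphic on any given annulus once $L$ is large, and it has the same zeros there as $d_L$. By \eqref{eq:limit} and the maximum principle, $F_L$ converges locally uniformly on $\C\setminus\{0\}$ to $F = g\prod_\alpha(z-y_\alpha)^{r_\alpha}$. In view of \eqref{eq:corners}, $F$ is a polynomial of degree $\sum_\alpha r_\alpha=\nu$ with leading coefficient $D(\one)$. So we can write
\begin{equation}\label{eq:factor}
g(z,\tau) = D(\one)\,\frac{\prod_{k=1}^\nu(z-z_k(\tau))}{\prod_\alpha(z-y_\alpha(\tau))^{r_\alpha}}.
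\end{equation}
The roots have the following two properties.
\begin{itemize}
\item[(i)] \emph{If $\tau$ is real, then $|z_k(\tau)|=1$ for all $k$.} Indeed, $(V_L,Lp,E_L)$ is admissible for large $L$. By minimality, $F_L$ has at least $\nu$ zeros on the unit circle. By Hurwitz's theorem, so does $F$.
\item[(ii)] \emph{If $\Im\tau>0$ and $|z|=1$, then $g(z,\tau)\neq0$.} Indeed, $d_L(z,\tau)\neq0$ by \eqref{eq:Ainv}. Now apply Hurwitz's theorem in the variable $\tau$, and note that $g(z,\cdot)\not\equiv0$ because $D(\bs)\neq0$.
\end{itemize}

By Jensen's formula,
\[
f(\tau) := \int_0^{2\pi}\log|g(e^{i\varphi},\tau)|\,\frac{d\varphi}{2\pi} = \log|D(\one)|+\sum_k\log^+|z_k(\tau)|-\sum_\alpha r_\alpha\log^+|y_\alpha(\tau)|.
\]
Cauchy's formula on a large circle shows that the coefficients of $F$ are continuous in $\tau$ and bounded on each horizontal strip. Hence the same is true of $f$. By (ii), $f$ is harmonic in the upper half-plane. By \eqref{eq:corners}, it tends uniformly to $\log|D(\bs)|$ as $\Im\tau\to\infty$, so it is bounded there. By (i), it equals $\log|D(\one)|$ on the real axis. Therefore $f$ is constant in the upper half-plane, which means that
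\begin{equation}\label{eq:modulus}
|D(\bs)| = |D(\one)|.
\end{equation}

It remains to compare the phases. Let $\tau$ be real. Setting $z=0$ in \eqref{eq:factor} gives
\[
D(-\one) = D(\one)\prod_kz_k\Big/\prod_\alpha y_\alpha^{r_\alpha},
\]
and so $|D(-\one)|=|D(\one)|$ by (i). If $|\xi|=1$, then $\overline{1-\xi} = -(1-\xi)/\xi$. Applying this to each factor of \eqref{eq:factor} at $z=1$, we get
\[
\overline{g(1,\bar\tau)} = \frac{\overline{D(\one)}}{D(-\one)}\,g(1,\tau)
\]
for real $\tau$ away from the poles. Both sides are meromorphic, so the identity holds for complex $\tau$ as well. Letting $\tau\to i\infty$ yields $\overline{D(-\bs)} = \overline{D(\one)}D(\bs)/D(-\one)$. With \eqref{eq:modulus}, we arrive at
\[
D(\bs)D(-\bs) = \frac{D(\one)\,|D(\bs)|^2}{\overline{D(-\one)}} = \frac{D(\one)\,|D(-\one)|^2}{\overline{D(-\one)}} = D(\one)D(-\one),
\]
which is \eqref{eq:identity}.
\end{claimproof}

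Both sides of \eqref{eq:identity} are holomorphic in $w\in\calW$, so they agree on all of $\calW$. Taking $w=-it$ and letting $t\to\infty$, we obtain \eqref{eq:identity} for $w=\infty$. This contradicts Claim~\ref{cl:wall}. Hence $\nu=0$, and the lemma is proved.
\end{proof}

\subsection{Thin Spectrum Away from Thresholds}
For $M\in\N$, let
\[
\calK_M = \{(\lambda,U)\in\R\times\calU : M^{-1}\leq|\lambda|\leq M,\ |U|\leq M\beta\}.
\]
These sets increase to $(\R\setminus\{0\})\times\calU$. They are compact in $\R\times\ell^\infty(\Z)$, since $\beta$ vanishes at infinity.

\begin{lemma}\label{l:thin}
Suppose that Theorem~\ref{t:gap} holds for all particle numbers $k\leq N$. Given $V\in\LP$, $M\in\N$, and $\varepsilon,\delta>0$, there are $C,c>0$ with the following property. For every sufficiently large $q\in\calP$, there is a $q$-periodic $\widetilde V$ with $\|V-\widetilde V\|_\infty<\varepsilon$ such that, for all $k\leq N$ and $(\lambda,U)\in\calK_M$, the set $\Gamma_k^\delta(\lambda\widetilde V,U)$ can be covered by at most $Cq^N$ intervals of length $e^{-cq}$.
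\end{lemma}

\begin{proof}
Let $I$ be a compact interval that contains $\Sigma_k(\lambda V',U)$ whenever $k\leq N$, $(\lambda,U)\in\calK_M$, and $\|V'-V\|_\infty<\varepsilon$. For each point $(k,\lambda,U,E)$ of the compact set $\{1,\ldots,N\}\times\calK_M\times I$, Theorem~\ref{t:gap}, applied to $\lambda V$, provides a periodic $V'$ with $\|V'-V\|_\infty<\varepsilon$ and $\dist(E,\Sigma_k(\lambda V',U))>0$. This distance is continuous in $(\lambda,U,E)$. Hence there are periodic potentials $V^{(1)},\ldots,V^{(m)}$ with $\|V^{(j)}-V\|_\infty<\varepsilon$ and a number $\gamma\in(0,\delta/4)$ such that
\begin{equation}\label{eq:cover}
\max_{1\leq j\leq m}\dist\big(E,\Sigma_k(\lambda V^{(j)},U)\big)\geq2\gamma
\end{equation}
on the whole compact set.

Let $q\in\calP$ be a large common period of the $V^{(j)}$. Put $\ell=\lfloor q/m\rfloor$ and $I_j = [(j-1)\ell,j\ell)\cap\Z$, and define
\[
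\widetilde V(n) = \begin{cases} V^{(j)}(n) & \text{if } n\in I_j+q\Z,\ 1\leq j\leq m,\\ V^{(1)}(n) & \text{at all remaining sites.}\end{cases}
\]
Then $\widetilde V$ is $q$-periodic and $\|V-\widetilde V\|_\infty<\varepsilon$.

Fix $k\leq N$, $(\lambda,U)\in\calK_M$, and $E\in\Gamma_k^\delta(\lambda\widetilde V,U)$. Write $H=H_k(\lambda\widetilde V,U)$, and choose $j$ attaining the maximum in \eqref{eq:cover}. Let $\rho=\lceil8N^2/\gamma^2\rceil$. By Lemma~\ref{l:hvz}(a), $H-E$ is $2\gamma$-coercive on every cube of side $\rho$ that meets $\{\diam x\geq R\}$, where $R$ depends only on $N$, $M$, $\beta$, $\delta$, and $\rho$. It is also $2\gamma$-coercive on $(I_j+q\Z)^k$, because $H$ agrees with $H_k(\lambda V^{(j)},U)$ on functions supported there. By Lemma~\ref{l:local}, $H-E$ is therefore $\gamma$-coercive on
\[
\Omega = \{\diam x\geq R\}\cup(I_j+q\Z)^k.
\]

Let $b$ be an integer closest to the midpoint of $I_j$. If $x\notin\Omega$ and $q$ is large, then all coordinates of $x$ have distance at least $\ell/3$ from $b+q\Z$, and they all lie between the same two consecutive points of $b+q\Z$. With $d(x)=\dist(x,\Z^k\setminus\Omega)$, it follows that
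\begin{equation}\label{eq:boxes}
\{x : d(x)\leq\ell/4\}\subseteq\bigcup_{n\in\Z}Q_n,\qquad Q_n = (b+nq,\,b+(n+1)q)^k\cap\Z^k.
\end{equation}
No two of the boxes $Q_n$ are adjacent. By periodicity, the compression of $H$ to their union is a direct sum of copies of its compression $H_{Q_0}$ to $Q_0$.

We show that $E$ is exponentially close to an eigenvalue of $H_{Q_0}$. Given $\eta>0$, choose a unit vector $\psi$ with $\|(H-E)\psi\|\leq\eta$. Put $\psi_r=\chi_{\{d\geq r\}}\psi$ and $a_r=\|\psi_r\|^2$. The commutator $[H,\chi_{\{d\geq r\}}]$ has norm at most $2N$ and involves only sites with $d\in\{r-1,r\}$. For $r\geq1$ the function $\psi_r$ is supported in $\Omega$, so
\[
\gamma^2a_{r+1}\leq\gamma^2a_r\leq\|(H-E)\psi_r\|^2\leq2\eta^2+8N^2(a_{r-1}-a_{r+1}).
\]
With $\vartheta=8N^2/(8N^2+\gamma^2)<1$, iteration gives
\[
a_r\leq\vartheta^{\lfloor r/2\rfloor}+2\eta^2/\gamma^2.
\]
Take $r=\lfloor\ell/4\rfloor$ and $\phi=\psi-\psi_r$. By \eqref{eq:boxes}, $\phi$ is supported in $\bigcup_nQ_n$. It satisfies $\|\phi\|^2=1-a_r$ and $\|(H-E)\phi\|\leq\eta+2Na_{r-1}^{1/2}$. Letting $\eta\to0$, we find that
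\[
\dist(E,\sigma(H_{Q_0}))\leq\tfrac12e^{-cq}
\]
for large $q$, with $c>0$ depending only on $\vartheta$ and $m$. For given $(k,\lambda,U)$ there are $m$ choices of $j$, and each of the corresponding matrices $H_{Q_0}$ has at most $q^N$ eigenvalues. This proves the lemma with $C=m$.
\end{proof}

\section{Zero-Dimensional Cantor Spectrum}\label{sec:cantor}

Lemma~\ref{l:gap} requires an energy that is not a threshold, and thresholds are built from the spectra of fewer particles. We therefore prove Theorem~\ref{t:gap} together with the following statement, by induction on the particle number.

\begin{theorem}\label{t:sums}
Let $N\in\N$. For generic $V\in\LP$, all $\lambda\neq0$, and all $U\in\calU$, every finite sum
\[
\Sigma_{k_1}(\lambda V,U)+\cdots+\Sigma_{k_m}(\lambda V,U),\qquad k_1,\ldots,k_m\leq N,
\]
has Hausdorff dimension zero.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{t:gap} and \ref{t:sums}]
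Let $N\geq1$, and assume that both theorems hold for all smaller particle numbers.

\begin{claim}
Theorem~\ref{t:gap} holds for $N$ particles.
\end{claim}

\begin{claimproof}
By Lemma~\ref{l:hvz}(b) and induction on $k$, the set $\Sigma_k^\circ$ is contained in a countable union of translates of finite sums of the sets $\Sigma_1,\ldots,\Sigma_k$. Here the empty sum $\{0\}$ is allowed. Hence $T_N\cup T_N^\circ$ is contained in a countable union of translates of finite sums of $\Sigma_1,\ldots,\Sigma_{N-1}$. By the induction hypothesis, it has Lebesgue measure zero for a dense set of potentials in $\LP$. For $N=1$ it is empty.

Now let $V$, $U$, $E$, and $\varepsilon$ be given. We change $V$ four times, each time by less than $\varepsilon/4$. First, we arrange that $T_N\cup T_N^\circ$ has measure zero. Second, we add a constant so that $E\notin T_N\cup T_N^\circ$. Third, since this condition is open, we pass to a periodic potential that still satisfies it. Finally, we apply Lemma~\ref{l:gap}.
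\end{claimproof}

For $M,n\in\N$, consider the set of $V\in\LP$ for which there is $r\in(0,1/n)$ such that each of the sets
\[
\Gamma_k^{1/M}(\lambda V,U),\qquad k\leq N,\quad(\lambda,U)\in\calK_M,
\]
can be covered by at most $r^{-1/n}$ intervals of length $r$. Let $\calO_{M,n}$ be the interior of this set.

\begin{claim}
Each $\calO_{M,n}$ is dense in $\LP$.
\end{claim}

\begin{claimproof}
Given $V$ and $\varepsilon$, take $\widetilde V$ from Lemma~\ref{l:thin} with $\delta=1/(2M)$. Choose $q$ so large that $r=3e^{-cq}$ satisfies $r<1/n$, $r<1/(2M)$, and $Cq^N\leq r^{-1/n}$. Suppose that $NM\|V'-\widetilde V\|_\infty<e^{-cq}$. Passing from $\widetilde V$ to $V'$ moves $\Sigma_k$ and $T_k$ by less than $e^{-cq}$. So every point of $\Gamma_k^{1/M}(\lambda V',U)$ lies within $e^{-cq}$ of $\Gamma_k^\delta(\lambda\widetilde V,U)$, and the former set is covered by at most $Cq^N$ intervals of length $r$. Thus $\widetilde V\in\calO_{M,n}$.
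\end{claimproof}

By Baire's theorem, $\bigcap_{M,n}\calO_{M,n}$ is a dense $G_\delta$ set. Let $V$ belong to it, and fix $\lambda\neq0$ and $U\in\calU$. For all $M$ with $(\lambda,U)\in\calK_M$, put
\[
Z_M = \bigcup_{k\leq N}\Gamma_k^{1/M}(\lambda V,U).
\]
For every $n$ there is $r<1/n$ such that the $m$-fold sum $Z_M+\cdots+Z_M$ is covered by at most $N^mr^{-m/n}$ intervals of length $mr$. This sum therefore has Hausdorff dimension zero. So does the union $Z$ of these sums over all $m$ and $M$.

The sets $Z_M$ increase with $M$, so $Z$ is closed under addition. Since $T_k$ is closed, we have $\Sigma_k\setminus T_k\subseteq Z$ for $k\leq N$. If $\Sigma_1,\ldots,\Sigma_{k-1}\subseteq Z$, then also $T_k\subseteq Z$. By induction on $k$, the set $Z$ contains $\Sigma_1,\ldots,\Sigma_N$, and hence all their finite sums. This proves Theorem~\ref{t:sums} for $N$ and completes the induction.
\end{proof}

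\begin{proof}[Proof of Theorem~\ref{t:main}]
Intersecting the generic sets of Theorem~\ref{t:sums} over $N$ gives the statement about the dimension, since $\Sigma_N^\pm\subseteq\Sigma_N$. A compact set of dimension zero is nowhere dense and has Lebesgue measure zero. So it remains to exclude isolated points.

Fix $N$, and let $\Sigma$ stand for one of $\Sigma_N$, $\Sigma_N^+$, $\Sigma_N^-$. For $M,n\in\N$, consider the following property of $V$: for all $(\lambda,U)\in\calK_M$, every point of $\Sigma(\lambda V,U)$ lies within $1/n$ of two distinct points of $\Sigma(\lambda V,U)$. By Baire's theorem, it suffices to show that this property holds on an open and dense set.

Let $V$ have period $p\in\calP$, let $0<t<1/(3NMn)$, and put $\eta=t/(5M)$. The set of triples $(\lambda,U,E)$ with $(\lambda,U)\in\calK_M$ and $E\in\Sigma(\lambda V,U)$ is compact. Hence there are finitely many finitely supported unit vectors of the relevant symmetry such that, for each triple, one of them satisfies $\|(H_N(\lambda V,U)-E)\psi\|<\eta$. After translating them by a multiple of $(p,\ldots,p)$, we may assume that they are supported in $[0,\ell)^N$, where $\ell$ is a multiple of $p$. Choose $q\in\calP$ with $q\geq2\ell$, and let
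\[
\widetilde V = V+t\chi_{[\ell,2\ell)+q\Z}.
\]

Suppose that $NM\|V'-\widetilde V\|_\infty<\eta$. We test $H_N(\lambda V',U)$ on the chosen vectors and on their translates by $(\ell,\ldots,\ell)$. This shows that for every $E\in\Sigma(\lambda V,U)$, the set $\Sigma(\lambda V',U)$ contains a point within $2\eta$ of $E$ and a point within $2\eta$ of $E+N\lambda t$. The two points are distinct, because $N|\lambda|t\geq5\eta$. Every point of $\Sigma(\lambda V',U)$ is within $NMt+\eta$ of some such $E$, and hence within $2NMt+3\eta<1/n$ of both points. So the property holds in a neighborhood of $\widetilde V$. Periodic potentials are dense and $t$ may be arbitrarily small, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:xxz}]
The operator \eqref{eq:xxz} preserves the number $N$ of down spins, and it vanishes on the sector $N=0$. For $N\geq1$, label a configuration by the positions $x_1<\cdots<x_N$ of its down spins. The matrix element for moving one down spin to a vacant neighboring site is $-J/2$, and the diagonal entry is
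\[
N-\#\{i : x_{i+1}=x_i+1\}+\sum_i(h+V(x_i)).
\]
Extend functions antisymmetrically to $\Z^N$ and conjugate by $(-1)^{x_1+\cdots+x_N}$. This shows that the spectrum in the sector with $N$ down spins is
\[
N(1+h)+\tfrac J2\,\Sigma_N^-\big(\tfrac2JV,\,-\tfrac2J(\delta_1+\delta_{-1})\big).
\]
For $V$ as in Theorem~\ref{t:main}, this is a Cantor set of dimension zero. Each bracket in the first sum in \eqref{eq:xxz} is nonnegative because $J\leq1$, so the set lies in $[N(h+\inf V),\infty)$. Thus the spectrum of $H_{\rm XXZ}$ consists of $0$ and a locally finite union of zero-dimensional Cantor sets in $[h+\inf V,\infty)$.
\end{proof}

\begin{appendix}

\section{Thresholds and Resolvent Bounds for $N$-Body Operators}\label{sec:app}

The estimates below are lattice forms of the localization argument behind the Hunziker--van Winter--Zhislin theorem \cite[Chapter~3]{CFKS} and of the Combes--Thomas bound \cite{CT73}. In this appendix $V$ is any bounded real potential. A \emph{cube of side $\rho$} is a translate of $\{0,\ldots,\rho-1\}^N$. In statements about $H_N^\circ$, all sets are understood to be intersected with $X$.

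\begin{lemma}\label{l:local}
Let $H$ be $H_N$ or $H_N^\circ$, let $\gamma>0$, and let $\rho\geq8N^2/\gamma^2$ be an integer. If $H-E$ is $2\gamma$-coercive on $\Omega\cap Q$ for every cube $Q$ of side $\rho$, then it is $\gamma$-coercive on $\Omega$.
\end{lemma}

\begin{proof}
Each site lies in $\rho^N$ cubes, and each edge has exactly one endpoint in $2\rho^{N-1}$ cubes. Treating the $2N$ directions of hopping separately, we get
\[
\sum_Q\|\chi_Q\psi\|^2=\rho^N\|\psi\|^2,\qquad\Big(\sum_Q\|[H,\chi_Q]\psi\|^2\Big)^{1/2}\leq2N(2\rho^{N-1})^{1/2}\|\psi\|.
\]
If $\psi$ is supported in $\Omega$, then $2\gamma\|\chi_Q\psi\|\leq\|\chi_Q(H-E)\psi\|+\|[H,\chi_Q]\psi\|$ for every $Q$. Taking the $\ell^2$ norm over $Q$ gives $2\gamma\|\psi\|\leq\|(H-E)\psi\|+2N(2/\rho)^{1/2}\|\psi\|$. The last term is at most $\gamma\|\psi\|$.
\end{proof}

\begin{lemma}\label{l:hvz}
Suppose that $|U|\leq M\beta$.

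{\rm (a)} Given $\delta>0$ and $\rho\in\N$, there is $R\geq1$, depending only on $N$, $M$, $\beta$, $\delta$, and $\rho$, with the following property. If $\dist(E,T_N)\geq\delta$, then $H_N-E$ is $\delta/2$-coercive on every cube of side $\rho$ that meets $\{\diam x\geq R\}$. The same holds for $H_N^\circ$ and $T_N^\circ$.

{\rm (b)} The set $\Sigma_N^\circ\setminus(T_N^\circ\cup\Sigma_N)$ is countable.
\end{lemma}

\begin{proof}
(a) Suppose that the cube $Q$ contains a point $x$ with $\diam x\geq R$. The particles of $x$ split into a left group and a right group, both nonempty, at distance at least $R/N$ from each other. One of the groups has distance at least $R/(2N)$ from the origin. Let $N-k$ be its size. Throughout $Q$, the two groups are at distance at least $R/N-2\rho$. So for large $R$ the interaction between them is at most $\delta/2$ in absolute value on $Q$. Up to this term and a relabeling of the particles, $H_N$ equals $H_k\otimes1+1\otimes H_{N-k}$, whose spectrum is $\Sigma_k+\Sigma_{N-k}\subseteq T_N$. This proves the first statement.

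For large $R$, the group of size $N-k$ stays at distance at least $2$ from the origin throughout $Q$. So on functions supported in $Q\cap X$, the operator $H_N^\circ$ acts as $H_k^\circ\otimes1+1\otimes H_{N-k}$, up to the same error. This proves the second statement.

(b) Suppose that $\delta=\dist(E,T_N^\circ\cup\Sigma_N)>0$. Take $\rho$ as in Lemma~\ref{l:local} with $\gamma=\delta/4$, and take $R$ from (a). Apart from finitely many exceptions, a cube of side $\rho$ either meets $\{\diam x\geq R\}$ or consists of points whose coordinates all have modulus at least $2$. On cubes of the second kind, $H_N^\circ$ acts as $H_N$. By Lemma~\ref{l:local}, $H_N^\circ-E$ is $\delta/4$-coercive on the complement of a finite set. By Weyl's criterion, $E$ is not in the essential spectrum of $H_N^\circ$. The set in question thus consists of discrete eigenvalues.
\end{proof}

\begin{lemma}\label{l:res}
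Let $E\in\R$, let $Y\subseteq\Z^N$, and let $P$ be the projection onto $\ell^2(Y)$. Suppose that $H_N-E$ and $H_N^\circ-E$ are $\gamma$-coercive on the complement of $Y$. There are $C,c,\eta>0$, depending only on $N$, $\gamma$, and an upper bound for $\|H_N-E\|$, such that the following statements hold.

{\rm (a)} For complex $E'$ with $|E'-E|\leq\eta$, the inverse $\calR=(H_N-E'-iP)^{-1}$ exists, and it satisfies $\|\calR\|\leq C$ and $|\calR(x,y)|\leq Ce^{-c|x-y|}$.

{\rm (b)} If $\Im w<0$, then $H_N+w\calN_0-E-iP$ is invertible.

{\rm (c)} For $|E'-E|\leq\eta$, the inverse $\calR^\circ=(H_N^\circ-E'-iP)^{-1}$ exists on $\ell^2(X)$, and
\[
(H_N-it\calN_0-E'-iP)^{-1}\to\calR^\circ\oplus0\qquad\text{as } t\to\infty,
\]
in norm and uniformly in $E'$.
\end{lemma}

\begin{proof}
(a) Let $\|\psi\|=1$ and $f=(H_N-E-iP)\psi$. The imaginary part of $\langle\psi,f\rangle$ gives $\|P\psi\|^2\leq\|f\|$, while coercivity gives
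\[
\gamma\|(1-P)\psi\|\leq\|f\|+(1+\|H_N-E\|)\|P\psi\|.
\]
Together, these inequalities bound $\|f\|$ from below. The adjoint of $H_N-E-iP$ is its complex conjugate, so it obeys the same lower bound, and the operator is invertible. A Neumann series extends the bound on the inverse to $E'$ near $E$.

Conjugation by the bounded weight $x\mapsto e^{c\min(|x-y|,n)}$ changes $H_N-E'-iP$ by at most $2N(e^c-1)$ in norm. For small $c$, the conjugated operator therefore has an inverse of norm at most $2\|\calR\|$. Taking $n\geq|x-y|$ gives the decay of $\calR(x,y)$.

(b) Repeat the first argument with $f=(H_N+w\calN_0-E-iP)\psi$. Now $\|P\psi\|^2+|\Im w|\langle\psi,\calN_0\psi\rangle\leq\|f\|$. So the additional term satisfies $\|w\calN_0\psi\|\leq|w|(N\|f\|/|\Im w|)^{1/2}$, and $\|f\|$ is again bounded from below.

(c) The proof of (a) also shows that $\calR^\circ$ exists and is uniformly bounded. Write $H_N-it\calN_0-E'-iP$ as a block matrix with respect to $\ell^2(X)\oplus\ell^2(X^c)$. The first diagonal block is $(\calR^\circ)^{-1}$, and the off-diagonal blocks do not depend on $t$. Since $\calN_0\geq1$ on $X^c$, the second diagonal block has an inverse of norm $O(1/t)$. The convergence follows from the Schur complement formula.
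\end{proof}

\end{appendix}

\end{document}
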